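\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\as}{\mathrm{as}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Inscribed bodies of large affine surface area\\ without thin shell estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a convex body $K\subseteq\R^n$ and $0\le p\le n$, let $IS_p(K)$ be the largest $L_p$-affine surface area of a convex body contained in $K$. Giladi, Huang, Sch\"utt and Werner showed that $IS_p(K)$ is comparable to a power of the volume of $K$. Their lower bound rests on a thin shell estimate. We give a short proof of their theorem that needs no such estimate. The lower bound is obtained from Pr\'ekopa's theorem and Gr\"unbaum's inequality, by means of one explicit subset of $K$ that serves for all $p$.
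\end{abstract}

\section{Introduction}

The John ellipsoid of a convex body $K$ solves a constrained extremal problem: it has the largest volume among the ellipsoids in $K$. An affine invariant problem of the same kind arises if one admits all convex bodies in $K$ and maximizes the $L_p$-affine surface area \cite{Lutwak,Hug,SW04}. Its value is
\[
IS_p(K)=\sup_{M\subseteq K}\as_p(M).
\]
B\'ar\'any \cite{Barany} solved this problem for $p=1$ in the plane. In arbitrary dimension it was studied by Giladi, Huang, Sch\"utt and Werner \cite{GHSW}. Their main result is the following theorem, in which $B_2^n$ is the Euclidean unit ball and $L_K$ is the isotropic constant.

\medskip
\noindent{\bf Theorem \ref{main}} (\cite{GHSW}){\bf .}
{\em For some absolute constant $C>0$, every convex body $K\subseteq\R^n$, $n\ge1$, and every $p\in[0,n]$ satisfy
\[
\frac1{n^{5/6}}\left(\frac{C}{L_K}\right)^{\frac{2np}{n+p}}
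\frac{IS_p(B_2^n)}{|B_2^n|^{\frac{n-p}{n+p}}}
\le\frac{IS_p(K)}{|K|^{\frac{n-p}{n+p}}}
\le\frac{IS_p(B_2^n)}{|B_2^n|^{\frac{n-p}{n+p}}}.
\]
For $p=0$ and $p=n$ the upper bound is always attained. For $0<p<n$ it is attained exactly when $K$ is an ellipsoid.}

\medskip
The substance of the theorem is the lower bound. In \cite{GHSW} the body is put in isotropic position and intersected with a Euclidean ball, whose radius is chosen by pigeonholing over thin layers. That the spherical part of the boundary is large enough follows from the thin shell estimate of Gu\'edon and E.~Milman \cite{GM}. The survey \cite{SW22} and the functional version \cite{EW} take the same route.

The optimal thin shell estimate has since been proved by Klartag and Lehec \cite{KL}, and in that argument it replaces $n^{-5/6}$ by a multiple of $n^{-1/2}$. The shortest proof of it known to us is that of Chen and Klartag \cite{CK}. It uses the existence and regularity of moment measures, a third order computation for a Monge--Amp\`ere equation, and an $H^{-1}$ inequality.

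We show that none of this is needed. A thin shell estimate says that the particular function $\|x\|^2$ is concentrated on $K$. But affine surface area depends on curvature only through a determinant. So any concentrated convex function will do, provided that most eigenvalues of its Hessian are close to $1$. Such a function is easy to write down. Let $X$ be uniform in $K$, let $Z$ be an independent Gaussian vector, and let $e^{-\psi}$ be the density of $X+Z$. We take a multiple of
\[
x\mapsto \E\,\psi(x+Z).
\]
It is concentrated because $\Var\psi(X+Z)\le n$, a consequence of Pr\'ekopa's theorem that takes three lines. We add the part of this function above a suitable level, and a small quadratic term, to the gauge of $K$. This defines the required subset.

We keep from \cite{GHSW} the use of isotropic position, the pigeonholing over layers, and the idea of estimating the curvature on only a part of the boundary. The variance bound for $\psi$ is due to Nguyen \cite{Nguyen} and Wang \cite{Wang}, after Bobkov and Madiman \cite{BM} had proved it up to a constant. We reproduce the proof of Fradelizi, Madiman and Wang \cite{FMW}, who also discuss the analogy between this bound and the thin shell problem. The formula for the Hessian of $\psi$ is standard, see e.g.\ \cite{BGMZ}, and the tilted measures in it are those of Eldan's stochastic localization \cite{Eldan}. What is new, as far as we know, is the use of the averaged function above in place of $\|x\|^2$, and the body built from it.

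\section{Background and definitions}

We write $|\cdot|$ for volume, $\|\cdot\|$ for the Euclidean norm and $r_+=\max\{r,0\}$. If $0$ is an interior point of $K$, then $\|x\|_K=\min\{r\ge0:x\in rK\}$ is its gauge and $K^\circ$ is its polar body. By the definition of the isotropic constant, every convex body $K$ has an affine image $\tilde K$ with
\begin{equation}\label{iso}
|\tilde K|=1,\qquad \int_{\tilde K}\|x\|^2\,dx=nL_K^2.
\end{equation}

Let $M$ be a convex body with center of gravity $g=g(M)$, and let $\mu$ be the surface measure on $\partial M$. At $\mu$-almost every $x\in\partial M$ the outer unit normal $N(x)$ and the generalized Gauss curvature $\kappa(x)$ exist. Put
\[
h(x)=\langle x-g,N(x)\rangle,\qquad
\kappa_0=\frac{\kappa}{h^{n+1}},\qquad
d\nu=\frac1n\,h\,d\mu .
\]
For a Borel set $\Gamma\subseteq\partial M$, the number $\nu(\Gamma)$ is the volume of the cone $\bigcup_{x\in\Gamma}[g,x]$. In particular $\nu(\partial M)=|M|$. For $p\ge0$,
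\begin{equation}\label{asp}
\as_p(M)=\int_{\partial M}\frac{\kappa^{\frac p{n+p}}}{h^{\frac{n(p-1)}{n+p}}}\,d\mu
=n\int_{\partial M}\kappa_0^{\frac p{n+p}}\,d\nu .
\end{equation}
As in \cite{GHSW}, each body is measured from its own center of gravity. Hence $\as_p$ and $IS_p$ are translation invariant, and the word ``centered'' in the equality case of \cite{GHSW} is a normalization. An invertible linear map $T$ multiplies $\as_p$, and therefore $IS_p$, by $|\det T|^{\frac{n-p}{n+p}}$, see \cite{Lutwak,Hug,SW04}.

The lower bound uses three classical facts.

\medskip
\noindent{\bf Pr\'ekopa's theorem} \cite{Prekopa}. If $f(x,y)$ is log-concave, then so is $y\mapsto\int f(x,y)\,dx$.

\medskip
\noindent{\bf Gr\"unbaum's inequality} \cite{Grunbaum}. If a closed half-space $H$ contains $g(M)$, then $|M\cap H|\ge|M|/e$.

\medskip
\noindent{\bf Comparison of curvatures.} Let $w$ be a convex $C^2$ function with $w\le1$ on $M$. Let $x\in\partial M$ be a point where $\kappa(x)$ exists, $w(x)=1$ and $\nabla w(x)\ne0$. Then $N(x)=\nabla w(x)/\|\nabla w(x)\|$ and
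\begin{equation}\label{compare}
\kappa(x)\ge\frac{\det\big(\nabla^2w(x)|_{N(x)^\perp}\big)}{\|\nabla w(x)\|^{n-1}},
\end{equation}
where the Hessian is restricted as a quadratic form. Indeed, the right side is the Gauss curvature of $\{w=1\}$ at $x$. Since $M$ touches this hypersurface from inside, its second fundamental form at $x$ is the larger one.

\medskip
For the upper bound we need the volume product $P(M)=|M|\,|(M-g(M))^\circ|$, which is continuous in the Hausdorff metric. The Blaschke--Santal\'o inequality, with Petty's equality case, states that $P(M)\le|B_2^n|^2$, with equality exactly for ellipsoids \cite{Petty,Schneider}. The measure $\kappa\,d\mu$ is the absolutely continuous part of the Gaussian curvature measure of $M$, see \cite{Hug,Schneider}. Hence
\[
\int_{\partial M}\kappa_0\,d\nu=\frac1n\int_{\partial M}\frac{\kappa}{h^n}\,d\mu\le|(M-g)^\circ|,
\]
and H\"older's inequality in \eqref{asp} gives the well-known bound (cf.\ \cite{Lutwak,WY})
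\begin{equation}\label{holder}
\as_p(M)\le n\,|M|^{\frac{n-p}{n+p}}\,P(M)^{\frac p{n+p}}.
\end{equation}

\section{Main results}

\subsection{A concentrated convex function}

The following lemma takes the place of the thin shell estimate.

\begin{lem}\label{function}
Let $K\subseteq\R^n$ be a convex body of diameter at most $1$, let $X$ be uniformly distributed in $K$, and let $t>0$. There is a convex $C^2$ function $u:\R^n\to\R$ such that
\begin{itemize}
\item[(i)] $\|\nabla u\|\le1$ on $K$;
\item[(ii)] $\nabla^2u=I-A$, where $0\le A(x)\le I$ and $\tr A(x)\le1/t$ for all $x$;
\item[(iii)] $\Var u(X)\le nt^2$.
\end{itemize}
\end{lem}

\subsection{An inscribed body with large curvature}

\begin{prop}\label{body}
Let $n\ge2$ and let $K\subseteq\R^n$ be a convex body of diameter at most $1$. There are a convex body $M\subseteq K$ and a closed set $\Gamma\subseteq\partial M$ such that
\begin{itemize}
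\item[(i)] $|M|\ge\frac34|K|$, and $\kappa_0\ge(80n)^{-n}$ almost everywhere on $\partial M$;
\item[(ii)] $\nu(\Gamma)\ge\dfrac{|K|}{4000\sqrt n\,\log(40n)}$, and $\kappa_0\ge(4e)^{-n}$ almost everywhere on $\Gamma$.
\end{itemize}
Here $\kappa_0$ and $\nu$ are those of $M$.
\end{prop}

Part (ii) is the main point. Part (i) is needed only for $p$ near $0$, where the theorem leaves no room for a constant factor in front of $n^{-5/6}$.

\subsection{Asymptotic estimates}

\begin{thm}[\cite{GHSW}]\label{main}
For some absolute constant $C>0$, every convex body $K\subseteq\R^n$, $n\ge1$, and every $p\in[0,n]$ satisfy
\begin{equation}\label{maineq}
\frac1{n^{5/6}}\left(\frac{C}{L_K}\right)^{\frac{2np}{n+p}}
\frac{IS_p(B_2^n)}{|B_2^n|^{\frac{n-p}{n+p}}}
\le\frac{IS_p(K)}{|K|^{\frac{n-p}{n+p}}}
\le\frac{IS_p(B_2^n)}{|B_2^n|^{\frac{n-p}{n+p}}}.
\end{equation}
For $p=0$ and $p=n$ the upper bound is always attained. For $0<p<n$ it is attained exactly when $K$ is an ellipsoid.
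\end{thm}

The proof gives more: for $n\ge2$, the factor $n^{-5/6}$ may be replaced by a multiple of $n^{-1/2}/\log n$, see \eqref{strong}. Remark \ref{nolog} removes the logarithm, so nothing is lost in comparison with the route through the optimal thin shell estimate.

\section{Proofs}

\begin{proof}[Proof of Lemma \ref{function}]
Let $Z$ be a centered Gaussian vector with covariance $tI$, independent of $X$. The density of $X+Z$ is
\[
e^{-\psi(y)}=\frac{1}{(2\pi t)^{n/2}|K|}\int_Ke^{-\|x-y\|^2/(2t)}\,dx .
\]
The function $\psi$ is smooth and grows quadratically. By Pr\'ekopa's theorem it is convex. Define
\[
u(x)=t\,\E\,\psi(x+Z).
\]

Let $m(y)$ and $\Sigma(y)$ be the mean and the covariance matrix of the probability measure on $K$ with density proportional to $e^{-\|x-y\|^2/(2t)}$. Differentiation gives
\[
t\nabla\psi(y)=y-m(y),\qquad t\nabla^2\psi(y)=I-\Sigma(y)/t .
\]
We have $m(y)\in K$ and $\tr\Sigma(y)\le1$, because $K$ is convex and has diameter at most $1$. Also $0\le\Sigma(y)/t\le I$, because $\psi$ is convex. In particular we may differentiate $u$ twice under the expectation, and
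\[
\nabla u(x)=x-\E\,m(x+Z)\in x-K,\qquad
\nabla^2u(x)=I-\E\,\Sigma(x+Z)/t .
\]
This proves (i) and (ii).

For (iii) we first argue as in \cite{FMW}. The function $(y,r)\mapsto r\psi(y/r)$ is convex on $\R^n\times(0,\infty)$. By Pr\'ekopa's theorem,
\[
r\mapsto\log\int e^{-r\psi(y/r)}\,dy=n\log r+\log\int e^{-r\psi(y)}\,dy
\]
is concave. Its second derivative at $r=1$ is $-n+\Var\psi(X+Z)$, so $\Var\psi(X+Z)\le n$. Now $u(X)$ is the conditional expectation of $t\psi(X+Z)$ given $X$, and conditional expectation does not increase variance.
\end{proof}

\begin{proof}[Proof of Proposition \ref{body}]
Translate $K$ so that $g(K)=0$. Then $\|x\|\le1$ on $K$. Put
\[
\eta=\frac1{40n},\qquad t=\frac{\log(40n)}{n},\qquad \sigma=t\sqrt n .
\]
Let $X$ and $u$ be as in Lemma \ref{function}, so that $\Var u(X)\le\sigma^2$. The body $K_0=(1-2\eta)K$ satisfies $\P(X\notin K_0)\le2n\eta=1/20$.

\medskip
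\noindent{\em Step 1. The body.}
Choose $a$ with $\P(u(X)\le a)\ge4/5$ and $\P(u(X)\ge a)\ge1/5$. If $X'$ is an independent copy of $X$, then
\[
\sigma^2\ge\tfrac12\,\E\big(u(X)-u(X')\big)^2\ge(4\sigma)^2\cdot\tfrac45\cdot\P\big(u(X)>a+4\sigma\big).
\]
So the last probability is less than $1/10$, and
\[
\P\big(X\in K_0,\ a\le u(X)\le a+4\sigma\big)\ge\tfrac15-\tfrac1{10}-\tfrac1{20}=\tfrac1{20}.
\]
Since $\sigma\ge\eta$, we can cover $[a,a+4\sigma]$ by at most $5\sigma/\eta$ intervals $[s,s+\eta]$ with $s\ge a$. For one of them, the layer $E=K_0\cap\{s\le u\le s+\eta\}$ has volume
\begin{equation}\label{layer}
|E|\ge\frac{\eta\,|K|}{100\,\sigma}=\frac{|K|}{4000\sqrt n\,\log(40n)} .
\end{equation}
With this $s$, define
\[
M=\big\{x\in\R^n:\ \|x\|_K+\eta\|x\|^2+(u(x)-s)_+\le1\big\},\qquad
\Gamma=\partial M\cap\{u\ge s\}.
\]
The set $M$ is closed and convex, and $K_0\cap\{u\le s+\eta\}\subseteq M\subseteq K$. Hence $E\subseteq M$ and
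\begin{equation}\label{volume}
|M\cap\{u\le s\}|\ge\big(\tfrac45-\tfrac1{20}\big)|K|=\tfrac34|K|.
\end{equation}
In particular $M$ is a convex body with $|M|\ge\frac34|K|$.

\medskip
\noindent{\em Step 2. The center of gravity and the cone over $\Gamma$.}
Let $g=g(M)$. As $g(K)=0$, we have $-|M|\,g=\int_{K\setminus M}x\,dx$, and therefore
\begin{equation}\label{minusg}
\|-g\|_K\le\frac{|K\setminus M|}{|M|}\le1 .
\end{equation}
Moreover $u(g)\le s$. Otherwise a closed half-space containing $g$ would miss the convex set $\{u\le s\}$. By \eqref{volume} it would contain at most a quarter of the volume of $M$, contrary to Gr\"unbaum's inequality.

Every $z\in E\setminus\{g\}$ lies on a segment $[g,x]$ with $x\in\partial M$. Since $u$ is convex and $u(g)\le s\le u(z)$, we get $u(x)\ge s$, that is, $x\in\Gamma$. So the cone over $\Gamma$ contains $E$, and $\nu(\Gamma)\ge|E|$. With \eqref{layer}, this is the first assertion of (ii).

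\medskip
\noindent{\em Step 3. The curvature.}
Fix $x\in\partial M$ at which $\kappa$ exists. Choose $y$ such that $\langle z,y\rangle\le\|z\|_K$ for all $z$, with equality at $z=x$. Let $\theta=1$ if $x\in\Gamma$ and $\theta=0$ otherwise, and put
\[
w(z)=\langle z,y\rangle+\eta\|z\|^2+\theta\,(u(z)-s).
\]
Then $w\le1$ on $M$ and $w(x)=1$. As $w$ is strictly convex, $\nabla w(x)\ne0$, so \eqref{compare} applies. We have $h(x)\le\|x-g\|\le1$. By \eqref{minusg} and Lemma \ref{function}(i),
\[
h(x)\,\|\nabla w(x)\|=\langle x-g,\,y\rangle+\langle x-g,\,2\eta x+\theta\nabla u(x)\rangle\le2+2\eta+1\le4 .
\]
Consequently
\begin{equation}\label{kappa0}
\kappa_0(x)\ge\frac{\det\big(\nabla^2w(x)|_{N(x)^\perp}\big)}{h(x)^2\,\big(h(x)\|\nabla w(x)\|\big)^{n-1}}
\ge4^{-(n-1)}\det\big(\nabla^2w(x)|_{N(x)^\perp}\big).
\end{equation}
Since $\nabla^2w\ge2\eta I$, this gives $\kappa_0(x)\ge(\eta/2)^{n-1}\ge(80n)^{-n}$, which completes (i).

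If $x\in\Gamma$, then $\nabla^2w(x)=(1+2\eta)I-A(x)$. The eigenvalues $a_1,\dots,a_{n-1}$ of $A(x)|_{N(x)^\perp}$ lie in $[0,1]$, and their sum is at most $1/t$. By the arithmetic-geometric mean inequality,
\[
1+2\eta-a_i\ge(1-a_i)+a_i\eta\ge\eta^{a_i}.
\]
So the determinant in \eqref{kappa0} is at least $\eta^{1/t}=e^{-n}$, which completes (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\alpha=\frac{np}{n+p}$, and consider the affine invariant
\[
Q(K)=\frac{IS_p(K)}{n\,|B_2^n|^{\frac{2p}{n+p}}\,|K|^{\frac{n-p}{n+p}}}.
\]

\noindent{\em The upper bound.}
Since $0\le p\le n$, inequality \eqref{holder} and the Blaschke--Santal\'o inequality give $Q(K)\le1$. As $\as_p(B_2^n)=n|B_2^n|$, we have $Q=1$ for ellipsoids. Thus \eqref{maineq} says that
\[
n^{-5/6}(C/L_K)^{2\alpha}\le Q(K)\le1 .
\]
If $p=0$, the subset $K$ itself shows that $Q(K)=1$. If $p=n$, any ball in $K$ does.

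Let $0<p<n$ and $Q(K)=1$. Choose convex bodies $M_j\subseteq K$ with $\as_p(M_j)\to IS_p(K)$. Both exponents in \eqref{holder} are positive, so $|M_j|\to|K|$ and $P(M_j)\to|B_2^n|^2$. By Blaschke's selection theorem, a subsequence converges to a compact convex subset of $K$ of volume $|K|$, which must be $K$. Hence $P(K)=|B_2^n|^2$, and $K$ is an ellipsoid.

\medskip
\noindent{\em The lower bound.}
For $n=1$ we have $Q(K)=1$ and $L_K=12^{-1/2}$, so any $C\le12^{-1/2}$ works. Let $n\ge2$, and assume that $K$ is in the position \eqref{iso}. By Markov's inequality, $K_1=K\cap\sqrt{5n}\,L_KB_2^n$ has volume at least $4/5$. Its diameter is at most $d=\sqrt{20n}\,L_K$.

Let $M$ be the body that Proposition \ref{body} provides for $d^{-1}K_1$. Integrating in \eqref{asp} once over $\partial M$ and once over $\Gamma$, and using $4e\le80$, we obtain
\[
\as_p(M)\ge n\,d^{-n}\,80^{-\alpha}\max\left\{\frac35\,n^{-\alpha},\ \frac1{5000\sqrt n\,\log(40n)}\right\}.
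\]
Now $dM\subseteq K$ and $\as_p(dM)=d^{\,n-2\alpha}\as_p(M)$. Also $|B_2^n|^{2/n}\le2\pi e/n$. With $c_0=(3200\pi e)^{-1/2}$ it follows that
\begin{equation}\label{strong}
Q(K)\ge\left(\frac{c_0}{L_K}\right)^{2\alpha}\max\left\{\frac35\,n^{-\alpha},\ \frac1{5000\sqrt n\,\log(40n)}\right\}.
\end{equation}
If $\alpha\le1/12$, the first term of the maximum is at least $n^{-5/6}$, because $n^{3/4}\ge2^{3/4}>5/3$. The second term is always at least $c_1n^{-5/6}$, for an absolute constant $c_1\in(0,1)$. If $\alpha>1/12$, then $c_1\ge(c_1^6)^{2\alpha}$. In both cases the lower bound holds with $C=c_0c_1^6$, and this number is less than $12^{-1/2}$.
\end{proof}

\begin{rmk}\label{nolog}
Although the theorem does not require it, the logarithm in \eqref{strong} can be removed. In the proof of Proposition \ref{body}, let $u_k$ be the function of Lemma \ref{function} for $t=2^k/n$, with a constant added so that $u_k(0)=0$. Write $\nabla^2u_k=I-A_k$, and use
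\[
u=\sum_{k\ge1}4^{-k}u_k .
\]
The series converges locally in $C^2$, and $\|\nabla u\|\le1$ on $K$. The standard deviation of $u(X)$ is at most $\sum_k4^{-k}2^kn^{-1/2}=n^{-1/2}$.

Restrict all quadratic forms to a fixed hyperplane. For $1\le j\le n-1$, choose $k$ with $2n/j\le2^k<4n/j$. Since $\tr A_k\le n2^{-k}$, the $j$-th largest eigenvalue of $A_k$ is at most $1/2$. Hence the $j$-th smallest eigenvalue of $\nabla^2u$ is at least $4^{-k}/2\ge j^2/(32n^2)$. For $x\in\Gamma$, the determinant in \eqref{kappa0} is therefore at least
\[
32^{-(n-1)}\left(\frac{n!}{n^n}\right)^2\ge(32e^2)^{-n}.
\]
The rest of the proof is unchanged, with $\sigma=n^{-1/2}$. It yields \eqref{strong} without the factor $\log(40n)$, for a smaller absolute constant $c_0$.
\end{rmk}

\end{document}
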